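\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{{\sf tw}}
\newcommand{\sbn}{{\sf sbn}}
\newcommand{\ex}{{\sf ex}}
\newcommand{\ent}{{\sf H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title{On Strict Brambles and the Treewidth of Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The {\em strong product} of two graphs is their {\em Cartesian product} with both diagonals added to each square spanned by an edge of either factor. Hickingbotham and Wood asked whether adding these diagonals can increase the treewidth by more than a constant factor. We prove that it cannot, and that the best factor lies between $2$ and $4$. More generally, we determine the treewidth of the strong product of any number of graphs, up to an absolute constant, from the factors alone. It has the order of the maximum of $|J_1|\cdots|J_d|\cdot\min_i\ex(J_i)$, where $J_i$ ranges over the induced subgraphs of the $i$-th factor and $\ex$ denotes vertex expansion. The same expression gives the treewidth of the Cartesian product within a factor $O(\sqrt d)$. Hence the treewidths of the two products of $d$ graphs differ by a factor $O(\sqrt d)$, which is best possible. We state our main theorem in terms of strict brambles and lenient tree decompositions.
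\end{abstract}

\section{Introduction}

A grid is a product of two paths, so a product may have large treewidth even if its factors are trees. In this paper we identify the feature of the factors that determines the treewidth of their product. We use it to answer a question of Hickingbotham and Wood~\cite{HW}.

\paragraph{Graph products.}
The {\em Cartesian product} $G_1\cp\cdots\cp G_d$ and the {\em strong product} $G_1\boxtimes\cdots\boxtimes G_d$ both have vertex set $V(G_1)\times\cdots\times V(G_d)$. Two distinct vertices are adjacent in the strong product if, in every coordinate, they are equal or adjacent. They are adjacent in the Cartesian product if, in addition, they differ in only one coordinate.

Wood~\cite{Wood} bounded $\tw(G\cp H)$ from below in terms of the sizes and the connectivity of the factors. Kozawa, Otachi, and Yamazaki~\cite{KOY} gave lower bounds that involve Hadwiger numbers. Hickingbotham and Wood~\cite{HW} characterized the products of bounded treewidth and asked whether $\tw(G\boxtimes H)=\Omega(\tw(G)\tw(H))$. Kaul~\cite{Kaul} recently confirmed this by proving that
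\begin{equation}\label{eq:kaul}
\tw(G\boxtimes H)+1\ \geq\ (\tw(G)+1)(\tw(H)+1).
\end{equation}
He also proved the same bound, with an extra factor $1/2$, for $G\cp H$. As grids show, \eqref{eq:kaul} can be far from an equality. A second question of~\cite{HW}, recalled in~\cite{Kaul} and, as far as we know, open until now, is the following:
\begin{center}
{\em Is $\tw(G\boxtimes H)=O(\tw(G\cp H))$ for all graphs $G$ and $H$?}
\end{center}
The difficulty is that degrees are unbounded, so a small separator of $G\cp H$ may be crossed by very many diagonal edges.

\paragraph{Strict brambles.}
A {\em strict bramble} is a family of connected vertex sets, every two of which meet. The notion goes back to~\cite{KOY} and its name to~\cite{ADMYY}. Lardas, Protopapas, Thilikos, and Zoros~\cite{LPTZ} proved that strict brambles are the exact obstructions to {\em lenient tree decompositions}, in which the ends of an edge may be placed in neighboring bags. (Such a duality also appears, in the language of thickets and vines, in~\cite{BLV}.) Kaul~\cite{Kaul} used this theorem to obtain lower bounds for products. We use it to express our upper bound in terms of lenient tree decompositions. Working with brambles spares us from building a decomposition of the product, in which cuts of different factors would have to fit together. Instead, we enclose a single strict bramble in a box of least weight and read off the structure of the factors from this box.

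\paragraph{A formula for the width of a product.}
Let $\ex(J)\in[0,1]$ be the vertex expansion of a graph $J$, as defined in Section~\ref{sec:prelim}. We set
\begin{equation}\label{eq:phi}
\Phi(G_1,\dots,G_d)\ =\ \max_{J_1,\dots,J_d}\ |J_1|\cdots|J_d|\cdot\min_i\ex(J_i),
\end{equation}
where $J_i$ ranges over the non-empty induced subgraphs of $G_i$. Our main result (Theorem~\ref{thm:main}) implies that
\[
\Phi/6\ \leq\ \tw(G_1\boxtimes\cdots\boxtimes G_d)+1\ <\ 8\Phi
\qquad\text{and}\qquad
\tw(G_1\cp\cdots\cp G_d)+1\ \geq\ \frac{\Phi}{72\sqrt d}.
\]
So, up to an absolute constant, the only reason for a strong product to have large treewidth is that it contains a large product of expanders. The two products have treewidth within a factor $O(\sqrt d)$ of each other, and hypercubes show that $\sqrt d$ is the right order. For $d=2$, this answers the question above and determines the order of both $\tw(G\cp H)$ and $\tw(G\boxtimes H)$.

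For $d=1$, the formula amounts to the theorem of Dvo\v{r}\'ak and Norin~\cite{DN} that ties treewidth to balanced separations of subgraphs, whose optimal constant was recently found by Chen~\cite{Chen}. Our Lemma~\ref{lem:pad} is a relative of the flows used in~\cite{DN}. Balanced separators of a whole product were estimated by Benjamini, Schramm, and Tim\'ar~\cite{BST}. The lower bounds in Section~\ref{sec:exp} are of the kind proved by Bobkov and Houdr\'e~\cite{BH} and by Houdr\'e and Tetali~\cite{HT}, and the Cartesian one follows the induction of Bobkov~\cite{Bobkov}. We prove the versions that we need. The main novelty is the converse direction, in Section~\ref{sec:box}.

\paragraph{Two factors.}
In Section~\ref{sec:two} we give a second, independent answer to the question, with a much smaller constant:
\[
\tw(G\boxtimes H)+1\ \leq\ 4\,(\tw(G\cp H)+1).
\]
No constant below $2$ is possible here. We close with open problems in Section~\ref{sec:open}.

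\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite, simple, and non-empty. We write $[d]=\{1,\dots,d\}$ and $|G|=|V(G)|$. For $U\subseteq V(G)$, we denote by $N(U)$ the set of vertices outside $U$ that have a neighbor in $U$, and we set $N[U]=U\cup N(U)$. A vertex set is {\em connected} if it is non-empty and induces a connected subgraph.

\paragraph{Separations and expansion.}
A {\em separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. The {\em expansion} $\ex(G)$ is the largest real number $h$ such that
\[
|L\cap R|\ \geq\ h\cdot\min\{|L|,|R|\}\qquad\text{for every separation $(L,R)$ of $G$.}
\]
Taking $L=R=V(G)$ shows that $\ex(G)\leq 1$. Complete graphs, including $K_1$, have expansion $1$.

\paragraph{Brambles and decompositions.}
A {\em bramble} is a family of connected sets, every two of which meet or are joined by an edge. It is {\em strict} if every two of its members meet. A {\em cover} of a bramble is a vertex set that meets all its members, and its {\em order} is the least size of a cover. Note that every member of a strict bramble is a cover of it. We write $\sbn(G)$ for the largest order of a strict bramble of $G$. This parameter does not increase when we pass to a subgraph.

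A {\em lenient tree decomposition} of $G$ consists of a tree $T$ and of {\em bags} $\chi(t)\subseteq V(G)$, $t\in V(T)$, with two properties. The nodes whose bags contain a given vertex form a non-empty subtree, and every edge lies in a bag or in the union of two adjacent bags. Its {\em width} is the largest size of a bag. If every edge lies in a bag, then $(T,\chi)$ is a {\em tree decomposition}. The {\em treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree decomposition with bags of size at most $k+1$.

\begin{proposition}[\cite{ST}]\label{prop:st}
The largest order of a bramble of $G$ is $\tw(G)+1$.
\end{proposition}

\begin{proposition}[\cite{LPTZ}]\label{prop:lptz}
The least width of a lenient tree decomposition of $G$ is $\sbn(G)$.
\end{proposition}

Subdivide every edge $tt'$ of a lenient tree decomposition by a node with bag $\chi(t)\cup\chi(t')$. The result is a tree decomposition. Thus the two propositions give the known inequalities
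\begin{equation}\label{eq:tied}
\sbn(G)\ \leq\ \tw(G)+1\ \leq\ 2\,\sbn(G).
\end{equation}

\section{Heavy boxes}\label{sec:box}

In this section we extract expanding subgraphs of the factors from a strict bramble of a strong product. For an integer $M\geq1$ and a vertex set $U$ of a graph, we define the {\em weight}
\[
w_M(U)=|U|+M|N(U)|.
\]
Our first lemma says that, if $U$ cannot be made lighter by enlarging it, then each neighbor of $U$ can be backed by $M$ actual vertices.

\begin{lemma}\label{lem:pad}
Let $G$ be a graph, let $M\geq 1$ be an integer, and let $U\subseteq V(G)$ satisfy $w_M(U)\leq w_M(U')$ for all $U'\supseteq U$. Then there are a set $Q$, with $N(U)\subseteq Q\subseteq V(G)\setminus U$ and $|Q|=M|N(U)|$, and paths $P_q$, $q\in Q$, in $G[Q]$ such that:
\begin{enumerate}
\item $P_q$ starts at $q$, and its last vertex is its only vertex in $N(U)$;
\item every vertex lies on at most $M$ of these paths.
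\end{enumerate}
\end{lemma}

\begin{proof}
We turn $G-U$ into a network. Its vertices have capacity $M$ and its edges have infinite capacity in both directions. We add a source, with an arc of capacity one to every vertex, and a sink, with an arc of infinite capacity from every vertex of $N(U)$.

Consider a cut of finite capacity. It consists of a set $Z$ of vertices and of the arcs from the source to a set $Y$. Let $Y_0$ be the union of the components of $G-U-Z$ that meet $N(U)$. Then $Y_0\subseteq Y$ and $N(U\cup Y_0)\subseteq Z$. Hence
\[
|U|+M|N(U)|\ \leq\ w_M(U\cup Y_0)\ \leq\ |U|+|Y|+M|Z|,
\]
so the capacity of the cut is at least $M|N(U)|$. By the integral max-flow min-cut theorem, $G-U$ contains $M|N(U)|$ paths that have distinct first vertices, end in $N(U)$, and use every vertex at most $M$ times.

Choose such paths with least total length and let $Q$ be the set of their first vertices. No path meets $N(U)$ before its end, as otherwise we could truncate it. Every vertex $y$ of a path is in $Q$, as otherwise we could let this path start at $y$. Finally, each vertex of $N(U)$ is the end of exactly $M$ paths, so $N(U)\subseteq Q$.
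\end{proof}

For the rest of this section, we fix a strict bramble ${\cal B}$ of order $k\geq 1$ in $G=G_1\boxtimes\cdots\boxtimes G_d$. A {\em box} is a set $U=U_1\times\cdots\times U_d$ with $U_i\subseteq V(G_i)$. It is {\em heavy} if it contains a member of ${\cal B}$. For a heavy box $U$ we set
\[
W_M(U)=\prod_{i\in[d]}w_M(U_i),
\]
where $w_M(U_i)$ is computed in $G_i$. All terms of this product are positive.

\begin{lemma}\label{lem:trap}
Let $U$ be a heavy box with $W_M(U)/M\leq k/2$. Let $i\in[d]$ and let $X\subseteq V(G_i)$ with $|X|<w_M(U_i)/M$. Then there is a connected set $C\subseteq U_i\setminus X$ such that replacing $U_i$ by $C$ gives a heavy box.
\end{lemma}

\begin{proof}
Set $u_j=|U_j|$, $t_j=|N(U_j)|$, and $W=W_M(U)$. In the strong product we have $N[U]=\prod_jN[U_j]$. By expanding the products, we obtain
\[
|N(U)|=\prod_j(u_j+t_j)-\prod_ju_j\ \leq\ \frac1M\Big(\prod_j(u_j+Mt_j)-\prod_ju_j\Big)\ \leq\ \frac WM.
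\]
The set $Y=\{x\in U\mid x_i\in X\}$ has size at most $|X|\cdot W/w_M(U_i)<W/M$. Therefore $|N(U)\cup Y|<k$, and some $B\in{\cal B}$ avoids $N(U)\cup Y$.

As ${\cal B}$ is strict and $U$ is heavy, $B$ meets $U$. As $B$ is connected and avoids $N(U)$, it follows that $B\subseteq U$. The projection $C$ of $B$ to the $i$-th coordinate is connected in $G_i$ and lies in $U_i\setminus X$. The new box still contains $B$.
\end{proof}

\begin{lemma}\label{lem:extract}
There are an integer $M\geq1$ and induced subgraphs $J_i$ of $G_i$, $i\in[d]$, such that $\ex(J_i)\geq 1/M$ for all $i$ and $|J_1|\cdots|J_d|>Mk/4$.
\end{lemma}

\begin{proof}
For each integer $M\geq1$, let $F(M)$ be the minimum of $W_M(U)/M$ over all heavy boxes $U$. We make three observations.
\begin{itemize}
\item A heavy box contains a cover of ${\cal B}$, so $F(1)\geq k$.
\item The box $V(G)$ is heavy, so $F(M)\leq |G|/M$.
\item We have $W_M\leq W_{M+1}$, so $F(M)\leq\frac{M+1}{M}F(M+1)\leq 2F(M+1)$.
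\end{itemize}
By the first two, there is a largest $M$ with $F(M)>k/4$. By the third, $F(M)\leq k/2$. We fix this $M$ and a heavy box $U$ with $W_M(U)=M\cdot F(M)$.

Let $i\in[d]$. The choice of $U$ implies that
\begin{equation}\label{eq:opt}
w_M(U_i)\leq w_M(U')\quad\text{whenever replacing $U_i$ by $U'$ gives a heavy box.}
\end{equation}
This applies to every $U'\supseteq U_i$. Hence Lemma~\ref{lem:pad} provides a set $Q$ and paths $P_q$ for $U_i$ in $G_i$. Let $J_i=G_i[U_i\cup Q]$. Then $N[U_i]\subseteq V(J_i)$ and $|J_i|=w_M(U_i)$. In particular,
\[
|J_1|\cdots|J_d|=M\cdot F(M)>Mk/4.
\]

It remains to bound the expansion of $J_i$. Let $(L,R)$ be a separation of $J_i$ and let $X=L\cap R$. We prove that $\min\{|L|,|R|\}\leq M|X|$. This is clear if $|X|\geq|J_i|/M$. Otherwise, Lemma~\ref{lem:trap} gives a connected set $C\subseteq U_i\setminus X$. Since $J_i$ is an induced subgraph, $C$ lies in $L\setminus R$ or in $R\setminus L$. By symmetry, we assume the latter.

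Let $U'=U_i\setminus L$. As $C\subseteq U'$, replacing $U_i$ by $U'$ gives a heavy box. Consider a vertex $y\in N(U')$. It belongs to $N[U_i]\subseteq V(J_i)$ and has a neighbor in $R\setminus L$, so $y\in R$. If $y\in L$, then $y\in X\cap N[U_i]$. If $y\notin L$, then $y\notin U_i$, so $y\in N(U_i)\setminus L$. Therefore
\[
w_M(U')\ \leq\ |U_i\setminus L|+M|N(U_i)\setminus L|+M|X\cap N[U_i]|,
\]
and \eqref{eq:opt} yields
\begin{equation}\label{eq:inside}
|U_i\cap L|+M|N(U_i)\cap L|\ \leq\ M|X\cap N[U_i]|.
\end{equation}

Now let $q\in Q\cap L$. If $P_q$ does not end in $N(U_i)\cap L$, then it meets $X$ before its last vertex, and hence in a vertex outside $N[U_i]$. Each vertex lies on at most $M$ paths, so
\begin{equation}\label{eq:outside}
|Q\cap L|\ \leq\ M|N(U_i)\cap L|+M|X\setminus N[U_i]|.
\end{equation}
From \eqref{eq:inside} and \eqref{eq:outside} we obtain $|L|=|U_i\cap L|+|Q\cap L|\leq M|X|$, as required.
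\end{proof}

\section{Products of expanders}\label{sec:exp}

Throughout this section, $J_1,\dots,J_d$ are graphs of expansion at least $h$, where $0<h\leq 1$. We write $\mu$ for the uniform probability measure on the vertex set at hand, $\E$ for the expectation under $\mu$, and $\|f\|=\E|f|$.

\begin{lemma}\label{lem:strong}
If $D$ is a vertex set of $J_1\boxtimes\cdots\boxtimes J_d$ and $p=\mu(D)$, then $\mu(N(D))\geq\frac h2\min\{p,1-p\}$.
\end{lemma}

\begin{proof}
An {\em $i$-line} is a copy of $J_i$ obtained by fixing all other coordinates. Let $\E_i$ be the operator that averages a function over each $i$-line. Set $D_0=D$ and, for $i\in[d]$, obtain $D_i$ from $D_{i-1}$ by taking the closed neighborhood within every $i$-line. Then $D_d=N[D]$.

Fix an $i$-line and let $a\leq b$ be the densities of $D_{i-1}$ and $D_i$ in it. Within this line, $D_i$ and the complement of $D_{i-1}$ form a separation, so $b-a\geq h\min\{b,1-a\}$. The average of $|b-\one_{D_{i-1}}|$ over the line is
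\[
a(1-b)+(1-a)b\ \leq\ 2b(1-a)\ \leq\ 2\min\{b,1-a\}\ \leq\ 2(b-a)/h.
\]
Averaging over all $i$-lines gives
\[
\|\E_i\one_{D_i}-\one_{D_{i-1}}\|\ \leq\ \tfrac2h\big(\mu(D_i)-\mu(D_{i-1})\big).
\]
Let $g_i=\E_1\cdots\E_i\one_{D_i}$. Averaging operators do not increase the norm, so the same bound holds for $\|g_i-g_{i-1}\|$. By summing over $i$, we get $\|g_d-g_0\|\leq\frac2h\mu(N(D))$. Finally, $g_0=\one_D$ and $g_d$ is a constant $c\in[0,1]$. Hence $\|g_d-g_0\|=p(1-c)+(1-p)c\geq\min\{p,1-p\}$.
\end{proof}

For Cartesian products we pass from sets to functions. A pair of functions $f\colon V(J)\to[0,1]$ and $r\colon V(J)\to[0,\infty)$ is {\em admissible} on a graph $J$ if $|f(x)-f(y)|\leq r(x)+r(y)$ for every edge $xy$. We set $I(t)=t(1-t)$ and $K=16/h$.

\begin{lemma}\label{lem:one}
If $\ex(J)\geq h$ and $(f,r)$ is admissible on $J$, then $I(\E f)\leq\E\sqrt{I(f)^2+K^2r^2}$.
\end{lemma}

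\begin{proof}
Let $m$ be a median of $f$ and let $g=|f-m|$. For $t\in[0,1]$, the sets $L_t=\{f-r\leq t\}$ and $R_t=\{f+r\geq t\}$ form a separation of $J$, and $L_t\cap R_t=\{|f-t|\leq r\}$. If $t\geq m$, then $\mu(L_t)\geq\frac12\geq\mu(f>t)$ and $\mu(R_t)\geq\mu(f>t)$. Hence $\mu(|f-t|\leq r)\geq h\,\mu(f>t)$. Symmetrically, $\mu(|f-t|\leq r)\geq h\,\mu(f<t)$ if $t<m$.

We multiply these inequalities by $2|t-m|$ and integrate over $t\in[0,1]$. The right-hand side becomes $h\,\E g^2$. On the left, a vertex contributes only for $t$ in an interval of length at most $2r$, on which $|t-m|\leq\min\{1,g+r\}$. Setting $\rho=r/h\geq r$, we obtain
\[
\E g^2\ \leq\ \E\big[4\rho\min\{1,g+\rho\}\big].
\]
As $4\rho g\leq g^2/2+8\rho^2$, the function in brackets is at most $g^2/2+\min\{4\rho,12\rho^2\}$. Therefore
\[
\E g^2\ \leq\ \E\min\{8\rho,24\rho^2\}\ \leq\ \E\min\{Kr/2,K^2r^2\}.
\]
For $0\leq c\leq\frac14$ and $z\geq0$, we have $\sqrt{c^2+z^2}-c\geq z^2/(z+\frac12)\geq\min\{z/2,z^2\}$. Applying this with $c=I(f)$ and $z=Kr$, we conclude that
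\[
I(\E f)-\E I(f)=\operatorname{Var}f\ \leq\ \E g^2\ \leq\ \E\sqrt{I(f)^2+K^2r^2}-\E I(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cart}
If $D$ is a vertex set of $J_1\cp\cdots\cp J_d$ and $p=\mu(D)$, then $\mu(N(D))\geq\frac{h}{16\sqrt d}\,p(1-p)$.
\end{lemma}

\begin{proof}
We show, by induction on $d$, that every admissible pair on the product satisfies
\begin{equation}\label{eq:tensor}
I(\E f)\ \leq\ \E\sqrt{I(f)^2+dK^2r^2}.
\end{equation}
The case $d=1$ is Lemma~\ref{lem:one}. For $d\geq2$, let $\bar f$ and $\bar r$ be the averages of $f$ and $r$ over the last coordinate. They form an admissible pair on $J_1\cp\cdots\cp J_{d-1}$, so
\[
I(\E f)\ \leq\ \E\sqrt{I(\bar f)^2+(d-1)K^2\bar r^2}.
\]
Lemma~\ref{lem:one}, applied to each $d$-line, gives $I(\bar f)\leq\E_d\sqrt{I(f)^2+K^2r^2}$. By the convexity of the Euclidean norm,
\[
\sqrt{I(\bar f)^2+(d-1)K^2\bar r^2}\ \leq\ \E_d\sqrt{I(f)^2+K^2r^2+(d-1)K^2r^2},
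\]
and \eqref{eq:tensor} follows. The pair $f=\one_D$, $r=\one_{N(D)}$ is admissible and has $I(f)=0$ everywhere. For this pair, \eqref{eq:tensor} reads $p(1-p)\leq K\sqrt d\,\mu(N(D))$.
\end{proof}

\section{The approximate min-max Theorem}\label{sec:main}

We can now combine the two directions.

\begin{theorem}\label{thm:main}
Let $G_1,\dots,G_d$ be graphs and let $\Phi=\Phi(G_1,\dots,G_d)$ be as in \eqref{eq:phi}. Then:
\begin{enumerate}
\item $G_1\boxtimes\cdots\boxtimes G_d$ has a lenient tree decomposition of width less than $4\Phi$;
\item $G_1\boxtimes\cdots\boxtimes G_d$ has a strict bramble of order at least $\Phi/6$;
\item $G_1\cp\cdots\cp G_d$ has a strict bramble of order at least $\Phi/(72\sqrt d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). By Lemma~\ref{lem:extract}, a strict bramble of order $k\geq1$ in the strong product forces $\Phi>k/4$. The statement follows from Proposition~\ref{prop:lptz}.

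(2) and (3). Let $J_1,\dots,J_d$ attain the maximum in \eqref{eq:phi} and let $h=\min_i\ex(J_i)$. Single vertices show that $\Phi\geq1$, so $h>0$. Let $J$ be the strong product of the $J_i$ for (2), and their Cartesian product for (3). In both cases $\Phi=h|J|$.

The connected sets of $J$ with more than $|J|/2$ vertices form a strict bramble. Let $X\subseteq V(J)$ be a cover of it. If $|X|>|J|/3$, then both bounds hold, as $h\leq1$. Suppose that $|X|\leq|J|/3$.

Every component of $J-X$ has at most $|J|/2$ vertices. Hence some union $D$ of components satisfies $\frac13\leq\mu(D)\leq\frac23$. Indeed, we take one component with at least $|J|/3$ vertices if there is one, and otherwise we add components until their union first reaches this size. As $N(D)\subseteq X$, Lemma~\ref{lem:strong} gives $|X|\geq h|J|/6$ in case (2). In case (3), Lemma~\ref{lem:cart} gives
\[
|X|\ \geq\ \frac29\cdot\frac{h|J|}{16\sqrt d}\ =\ \frac{\Phi}{72\sqrt d}.\qedhere
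\]
\end{proof}

Together with \eqref{eq:tied}, Theorem~\ref{thm:main} gives the bounds on treewidth stated in the introduction, and the following consequence.

\begin{corollary}\label{cor:ratio}
For all graphs $G_1,\dots,G_d$,
\[
\tw(G_1\boxtimes\cdots\boxtimes G_d)+1\ <\ 576\sqrt d\,\big(\tw(G_1\cp\cdots\cp G_d)+1\big).
\]
\end{corollary}

If every factor is $K_2$, then the strong product is $K_{2^d}$ and the Cartesian product is the hypercube, whose treewidth is $\Theta(2^d/\sqrt d)$~\cite{CK}. So the dependence on $d$ is optimal. The same example shows that the next corollary is tight up to the constant. It follows from Corollary~\ref{cor:ratio} and repeated use of \eqref{eq:kaul}. Iterating the Cartesian bound of~\cite{Kaul} would give the coefficient $2^{1-d}$ instead.

\begin{corollary}
For all graphs $G_1,\dots,G_d$,
\[
\tw(G_1\cp\cdots\cp G_d)+1\ \geq\ \frac1{576\sqrt d}\prod_{i\in[d]}(\tw(G_i)+1).
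\]
\end{corollary}

\section{A small constant for two factors}\label{sec:two}

For two factors, we can compare the products one separation at a time. The next lemma resembles the Pl\"unnecke--Ruzsa inequality for different summands~\cite{Ruzsa}. We prove it with entropy, denoted by $\ent$, using the standard device of conditionally independent resampling.

\begin{lemma}\label{lem:diag}
Let $(L,R)$ be a separation of $G_1\cp G_2$. There is a set of at most $|L\cap R|$ vertices that meets every edge of $G_1\boxtimes G_2$ between $L\setminus R$ and $R\setminus L$.
\end{lemma}

\begin{proof}
Let $S=L\cap R$. By K\H{o}nig's theorem, it suffices to show that a matching of $m\geq1$ such edges satisfies $m\leq|S|$. Let $\Omega$ be the set of all quadruples $(u,v,u',v')$ with
\[
(u,v)\in L\setminus R,\qquad vv'\in E(G_2),\qquad uu'\in E(G_1),\qquad (u',v')\in R\setminus L.
\]
Every edge in question is a diagonal, so it corresponds to an element of $\Omega$. For each element of $\Omega$, the vertices $(u,v')$ and $(u',v)$ have neighbors in both $L\setminus R$ and $R\setminus L$ in the Cartesian product. Hence both lie in $S$.

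Consider the distributions on $\Omega$ under which $(u,v)$ is uniform on the $m$ ends of the matching in $L\setminus R$, and $(u',v')$ is uniform on its other $m$ ends. The matching itself provides one. We choose one whose entropy $\eta$ is maximum.

We claim that $v$ and $u'$ are independent given $(u,v')$. If not, we keep the laws of $(u,v,v')$ and of $(u,u',v')$ and make $v$ and $u'$ conditionally independent. Each condition defining $\Omega$, and each prescribed marginal, concerns only one of these two triples. So the new distribution is allowed, and it has larger entropy, a contradiction. In the same way, $u$ and $v'$ are independent given $(u',v)$. Thus
\begin{align*}
\ent(u,v')&=\ent(u,v,v')+\ent(u,u',v')-\eta,\\
\ent(u',v)&=\ent(u,v,u')+\ent(v,u',v')-\eta.
\end{align*}
By submodularity of entropy,
\begin{align*}
\ent(u,v,v')+\ent(u,v,u')&\geq\eta+\ent(u,v),\\
\ent(u,u',v')+\ent(v,u',v')&\geq\eta+\ent(u',v').
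\end{align*}
Adding up, we obtain
\[
2\log|S|\ \geq\ \ent(u,v')+\ent(u',v)\ \geq\ \ent(u,v)+\ent(u',v')\ =\ 2\log m.\qedhere
\]
\end{proof}

The sets that this lemma gives for different separations need not be compatible. Duality allows us to ignore this.

\begin{theorem}\label{thm:two}
For all graphs $G_1$ and $G_2$,
\[
\sbn(G_1\boxtimes G_2)\leq 3\,\sbn(G_1\cp G_2)
\qquad\text{and}\qquad
\tw(G_1\boxtimes G_2)+1\leq4\,(\tw(G_1\cp G_2)+1).
\]
\end{theorem}

\begin{proof}
Let $G=G_1\cp G_2$ and $V=V(G)$. For the first inequality, let ${\cal B}$ be a strict bramble of order $k$ in $G_1\boxtimes G_2$, and call a set {\em heavy} if it contains a member of ${\cal B}$. Any two heavy sets meet, so the heavy sets that are connected in $G$ form a strict bramble of $G$. It suffices to show that no set $X$ with $3|X|<k$ covers it.

The set $V\setminus X$ is heavy. Let $D$ be a minimal heavy union of components of $G-X$. If $D$ is a single component, we are done. Otherwise, we split $D$ into two smaller unions $D_1$ and $D_2$, and we set $D_3=V\setminus(X\cup D)$. The sets $D_1$ and $D_2$ are not heavy by minimality, and $D_3$ is not heavy because it is disjoint from $D$. For $i\in[2]$, let $Z_i$ be given by Lemma~\ref{lem:diag} for the separation $(D_i\cup X,V\setminus D_i)$. Since $|X\cup Z_1\cup Z_2|<k$, some member of ${\cal B}$ avoids this set. This member lies within one of $D_1$, $D_2$, $D_3$, a contradiction.

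For the second inequality, let $(T,\chi)$ be a tree decomposition of $G$ with bags of size at most $k$. By duplicating nodes, we may assume that $T$ has maximum degree at most three. By Proposition~\ref{prop:st}, it suffices to rule out a bramble ${\cal B}$ of order greater than $4k$ in $G_1\boxtimes G_2$.

Each edge $e=tt'$ of $T$ defines a separation of $G$ whose sides meet in $S_e=\chi(t)\cap\chi(t')$. Let $Z_e$ be given by Lemma~\ref{lem:diag} for this separation. Some $B_e\in{\cal B}$ avoids $S_e\cup Z_e$, and hence lies on exactly one side. We orient $e$ towards this side.

Let $t$ be a node with no outgoing edge. Some $B\in{\cal B}$ avoids $\chi(t)$ and the sets $Z_e$ of the at most three edges at $t$. Then, for one such edge $e$, the set $B$ lies on the side of $e$ away from $t$. So $B$ and $B_e$ lie on opposite sides of $e$ and both avoid $S_e\cup Z_e$. They neither meet nor are joined by an edge, a contradiction.
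\end{proof}

The graph $K_n\boxtimes K_2$ has treewidth $2n-1$. On the other hand, $\tw(K_n\cp K_2)\leq n$, as we may start with one copy of $K_n$ in a bag and exchange its vertices for their partners one at a time. Hence the constant $4$ in Theorem~\ref{thm:two} cannot be replaced by a number smaller than $2$.

\section{Open problems}\label{sec:open}

We have not determined the best constant in Theorem~\ref{thm:two}. Is it true that $\tw(G\boxtimes H)+1\leq2\,(\tw(G\cp H)+1)$ for all graphs $G$ and $H$?

For Cartesian products, Theorem~\ref{thm:main} leaves a range of order $\sqrt d$. Both of its ends occur: the lower one for hypercubes, and the upper one when all factors but one are single vertices. It would be interesting to find an expression that captures the treewidth of Cartesian products up to a constant independent of $d$. Finally, we do not know whether the pathwidth of a product admits a similar description in terms of the factors.

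\end{document}
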